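# Low regularity ill-posedness for elastic waves from one simple wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** An, Chen and Yin showed that shock formation makes the 3D elastic wave equations ill-posed in $H^3(\mathbb R^3)$. We give a shorter proof, which follows one family of characteristics instead of six. An explicit simple wave already yields instantaneous breakdown, with $H^2$ blow-up in a domain of dependence. Two energy estimates and a contraction then make the shock the first singularity of the compactly supported solution in all of $\mathbb R^3$.

## 1. Introduction

The displacement $U=(U^1,U^2,U^3)$ of a homogeneous isotropic hyperelastic body obeys a quasilinear wave system with two speeds $c_1>c_2>0$. Kept to quadratic order, the system reads
$$\partial_t^2U-c_2^2\Delta U-(c_1^2-c_2^2)\nabla(\nabla\cdot U)=N(\nabla U,\nabla^2U).\tag{1.1}$$
Small smooth solutions can break down, as John found in radial symmetry [12], and they are global under a null condition [1, 19].

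An, Chen and Yin [6] turned to rough data. They carried Lindblad's scalar counterexample [15] over to (1.1) and identified a shock as the cause of the ill-posedness. Their proof, like its sequel for magnetohydrodynamics [7], extends the decomposition of waves of [11, 8] to a non-strictly hyperbolic system. We prove their main theorem without that decomposition.

### 1.1 Statements of equations and main theorem

System (1.1) is the Euler–Lagrange equation of the cubic Taylor polynomial of the stored energy. After adding a null Lagrangian, it becomes $\partial_t^2U=\operatorname{div}DW(\nabla U)$, where
$$W(G)=\tfrac12c_2^2|G|^2+\tfrac12(c_1^2-c_2^2)(\operatorname{tr}G)^2+W_3(G).$$
The cubic form $W_3$ is invariant under orthogonal conjugation, and $W_3(e_1\otimes e_1)=\sigma_0/3$ in the notation of [6]. That paper assumes $\sigma_0\sigma_1\ne0$, where $\sigma_1$ is another material constant. We need only $\sigma_0\neq0$.

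**Theorem 1.1.** *Let $\sigma_0\ne0$. For each $\eta\in(0,1]$ there are data $U_0^{(\eta)},U_1^{(\eta)}\in C_c^\infty(\mathbb R^3)$ with*
$$\|U_0^{(\eta)}\|_{H^3}+\|U_1^{(\eta)}\|_{H^2}\le\sqrt\eta$$
*such that the largest time $T_\eta^*$ for which (1.1) has a solution $U_\eta\in C^\infty(\mathbb R^3\times[0,T^*_\eta))$ equals $\eta$. At that time a shock forms at a single point, and for every neighborhood $\Omega$ of this point,*
$$\|U_\eta(\cdot,T_\eta^*)\|_{H^2(\Omega)}=+\infty .$$

This contains [6, Theorem 1.1]. We do not discuss its two-dimensional counterpart.

### 1.2 Difficulties and strategies

i) *Multiple speeds.* The difficulties of [6] come from the nearly equal shear speeds. We use a longitudinal simple wave, which solves Burgers' equation and excites no shear waves. Only the largest eigenvalue, which is simple, enters the proof.

ii) *Localization.* A plane wave has infinite norm, so it must be cut off. We do this outside a paraboloid, which remains a domain of dependence up to the shock time.

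iii) *The first singularity.* A cut-off solution might break down elsewhere before the plane wave does. The estimates of [6] concern the plane solution and do not address this possibility. The conclusions accessible to plane symmetry are complete here by the end of Section 3 (Proposition 3.1). Sections 4–6 are needed only to make the shock time equal to the lifespan, as the theorem asserts.

### 1.3 Main steps in the proof

We place the data at $t=-1$ and the shock at $t=0$, and rescale at the end.

**Step 1** (Sections 2–3). We construct a plane simple wave with logarithmic slope, whose characteristics would focus at a small time $\tau\ge0$.

**Step 2** (Section 4). For $\tau>0$ we localize this wave to a solution that is smooth on $[-1,0]$, small in $H^3$, and still planar in the paraboloid.

**Step 3** (Sections 5–6). We add a thin pulse that brings the focusing forward to $t=0$ at one point. The pulse is constructed backward from the shock, so it stays in the paraboloid and meets only the plane wave.

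### 1.4 Other related works

Logarithmic plane profiles in a domain of dependence are Lindblad's idea [15]; see also [18]. His examples match the well-posedness theorem of [20], and Granowski [9] related them to shocks. The truncated logarithm is Moser's [17]. Simple waves are classical [14] and underlie [21].

The equations of Section 5 are Alinhac's blow-up system [3]. We solve them with majorant algebras in the manner of Wagschal [22], at the scaling of diffractive pulses [5]. Section 4 follows the pattern of conormal estimates [10]. Section 6 combines the singular-limit estimate of Klainerman and Majda [13] with weights of the kind used by Alinhac [2, 4]. The only result we quote is classical local existence.

## 2. Reduction of Equations

Put $\Phi=(v,G)=(\partial_tU,\nabla U)$, so that $\partial_tv=\operatorname{div}DW(G)$ and $\partial_tG=\nabla v$. We use the moving coordinates $x=Y^1-c_1t$, $y=(Y^2,Y^3)$, and sum over $a=2,3$. The system becomes
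$$\mathcal P\Phi:=\partial_t\Phi+B(\Phi)\partial_x\Phi+A^a(\Phi)\partial_a\Phi=0,\tag{2.1}$$
with $B$ and $A^a$ affine in $\Phi$. For small $\Phi$ it has the positive symmetrizer $S(\Phi)=\operatorname{diag}(I,D^2W(G))$. The curl of $G$ is constant along the lines $Y=\text{const}$. A compactly supported solution with curl-free $G$ comes from a compactly supported solution $U$ of (1.1).

We use the following standard fact [16, Chapter 2]. For smooth compactly supported data and source $F$, with the data small in $L^\infty$, the equation $\mathcal P\Phi=F$ has a local smooth solution in either time direction. It continues as long as $\Phi$ stays small and $\nabla\Phi$ stays bounded. The same holds for compactly supported perturbations of a small smooth plane solution.

For $U=u(Y^1,t)e_1$, system (1.1) reduces to $u_{tt}=(c_1^2+2\sigma_0u_{Y^1})u_{Y^1Y^1}$. Define
$$\phi(p)=\frac{(c_1+p)^2-c_1^2}{2\sigma_0},\qquad R(p)=\Big(\frac{c_1^3-(c_1+p)^3}{3\sigma_0}\,e_1,\ \phi(p)\,e_1\otimes e_1\Big),\qquad r=R'(0).$$
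Then $B(R(p))R'(p)=pR'(p)$. Hence $R(p(t,x))$ solves (2.1) whenever $p_t+pp_x=0$.

The eigenvalues of $B(0)+c_1$ are $\pm c_1$ (simple), $\pm c_2$ and $0$. So for small $p$ the largest eigenvalue of $B(R(p))$ is $p$, and it is simple. At the state $R(p)$ this gives
$$\langle S(B-p)g,g\rangle\le-c\,|(B-p)g|^2.\tag{2.2}$$
Let $\Lambda(\Phi,n)$ be the largest eigenvalue of $n_1B+n_aA^a$. The rotation $\operatorname{diag}(1,-1,-1)$ fixes $R(p)$, so $\Lambda(R(p),(1,\nu))$ is even in $\nu$. It is analytic near $\nu=0$ and grows linearly. Therefore
$$\Lambda(R(p),(1,\nu))=p+O(|\nu|^2),\qquad\langle S(0)A^a(0)r,r\rangle=0.\tag{2.3}$$

**Lemma 2.1.** *Let $\omega$ be smooth with $\partial_x\omega>0$. Let $\Phi_1,\Phi_2$ be smooth on $\{\omega\ge0\}$, with $\mathcal P\Phi_1=\mathcal P\Phi_2$ and $\Phi_1$ small. Suppose that*
$$\partial_t\omega+\Lambda(\Phi_1,\nabla\omega)\le0\quad\text{on }\{\omega=0\}.\tag{2.4}$$
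*If $\Phi_1=\Phi_2$ in $\{\omega\geq0\}$ at one time, then they agree there at later times. The same holds with $\{\omega\le0\}$ and earlier times.*

*Proof.* On compact sets the difference $e$ satisfies $\partial_te+B(\Phi_1)\partial_xe+A^a(\Phi_1)\partial_ae=O(|e|)$. Integrate $\langle S(\Phi_1)e,e\rangle$ over the time slices of the region, cut by a large cone whose boundary moves faster than all speeds of $\Phi_1$. By (2.4), the flux through $\{\omega=0\}$ has the favorable sign in both cases. Grönwall's inequality gives $e=0$. $\square$

Without $\omega$, the same argument gives a bounded speed of propagation. It also shows that a small smooth solution is unique among all smooth solutions.

## 3. Construction of Initial Data

Let $\tau\in[0,1]$, let $L$ be large, and put $\beta=(1+\tau)^{-1}$ and $h=e^{-2L}$. In Sections 3 and 4, constants may depend on $\tau$ but not on $L$.

**The plane wave.** Fix a smooth nonincreasing $\Theta$ that equals $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$. Put $\chi(z)=\Theta(L^{-1}\log|z|)$, and define $p_0$ by
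$$\phi(p_0(z))=\partial_z\Big(\chi(z)\int_0^z\phi(-\beta z')\,dz'\Big).$$
Then $p_0=-\beta z$ for $|z|\le h$, $p_0=0$ for $|z|\ge e^{-L}$, and $p_0'=-\beta\chi+O(1/L)$. Our simple wave, with inverse foliation density $\rho$, is
$$\bar\Phi=R(\bar p),\qquad\bar p=p_0(z),\qquad x=z+(t+1)p_0(z),\qquad\rho=\partial_zx=1+(t+1)p_0'(z).$$
We have $\frac12\le\rho\le3$ on $[-2,-1]$. If $\tau>0$ and $L$ is large, then on $[-1,0]$
$$\tau/3\le\rho\le3,\qquad\partial_x\bar p\le1,\qquad\bar p=-\frac x{\tau-t}\ \text{ for }|z|\le h.\tag{3.1}$$
The displacement is $\bar ue_1$, where $\bar u=\int_0^x\phi(\bar p)\,dx'$; write $\bar ve_1$ for the velocity. The integral of $\phi(\bar p)$ over each half-line is conserved, so $\bar u=0$ for $|x|\ge e^{-L}$.

Call $k(t,x)$ *slow* if it vanishes for $|x|\ge e^{-L}$ and
$$|\partial_t^ik|\le C_i,\qquad|\partial_t^i\partial_x^jk|\le C_{ij}L^{-1}(h+|x|)^{-j}\quad(j\ge1).$$
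The function $p_0(z)/z$ is slow in $z$. Slowness survives the change from $z$ to $x$, because $|x|\sim|z|$, $\partial_x=\rho^{-1}\partial_z$ and $\partial_t|_x=\partial_t|_z-\rho^{-1}(p_0/z)z\partial_z$. Hence $\bar\Phi/x$ is slow, and by integration so is $\bar u/x^2$.

It is convenient to switch the wave on gradually. Let $\theta(t)$ vanish near $-2$ and equal $1$ for $t\ge-1$. Let $\hat\Phi$ be the state of the displacement $\theta\bar ue_1$. Then $\hat\Phi/x$ is slow, and
$$\mathcal P\hat\Phi=(x\,k_0\,e_1,\,0),\qquad xk_0=2\theta'\bar v+\theta''\bar u+\sigma_0(\theta-\theta^2)\partial_x(\bar u_x^2).\tag{3.2}$$
Here $k_0$ is slow and vanishes for $t\ge-1$.

**The paraboloid.** For $-2\le t\le0$ put
$$\omega=z+b-a|y|^2,\qquad a=e^{2C_0t},\qquad b=\tfrac h6e^{-C_0(t+2)},\qquad\mathcal D=\{\omega>0\}.$$
The difference $\hat\Phi-\bar\Phi$ is $O(|z|)$ and vanishes unless $t\le-1$ and $|z|\le1$. On $\{\omega=0\}$ we have $|z|\le b+a|y|^2$, so (2.3) gives
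$$\partial_t\omega+\Lambda(\hat\Phi,\nabla\omega)\le b'-a'|y|^2+C\rho a^2|y|^2+C(b+a|y|^2)\le0\tag{3.3}$$
for a large constant $C_0$. The set $\mathcal D$ contains $\{x>3|y|^2\}$ and a neighborhood of the ray $\{x=0,\ y=0\}$.

**The extension.** Let
$$d=(h^2+x^2+|y|^4)^{1/2}.$$
On $\mathcal D\cap\{t\le-1\}$ we have $(x+h)/d\ge c>0$. Take a smooth cutoff $\chi_1$ in the variable $(x+h)/d$, equal to $1$ above $c$ and to $0$ below $c/2$. Define $m(x,y)$ by $m+h=\chi_1(x+h)+(1-\chi_1)d$. Then $h+|m|\sim d$, and by homogeneity $|\partial_x^j\partial_y^\alpha m|\le Cd^{1-j-|\alpha|/2}$.

For slow $k$ put $k^\sharp=k(t,m(x,y))$. This function equals $k$ on $\mathcal D\cap\{t\le-1\}$ and is supported in $\{d\le Ce^{-L}\}$. Moreover,
$$|\partial_t^i\partial_x^j\partial_y^\alpha k^\sharp|\le CL^{-1}d^{-j-|\alpha|/2}\quad(j+|\alpha|\ge1),\qquad\int_{d\le1}\frac{dx\,dy}{L^2d^2}\le\frac CL.\tag{3.4}$$

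This already proves ill-posedness.

**Proposition 3.1.** *Take $\tau=0$, and prescribe $U_0=x^2(\bar u/x^2)^\sharp e_1$ and $U_1=x(\bar v/x)^\sharp e_1$ at $t=-1$. Then $\|U_0\|_{H^3}+\|U_1\|_{H^2}\le CL^{-1/2}$. Every smooth solution coincides with $\bar\Phi$ in $\mathcal D$. This wave forms a shock in $\mathcal D$ at a time $t_*\le0$, and $\|\partial_x\bar\Phi(t)\|_{L^2(\mathcal D_t)}\to\infty$ as $t\uparrow t_*$.*

*Proof.* Each term of $\nabla^3U_0$ and $\nabla^2U_1$ differentiates the factor marked $\sharp$, so it is $O(1/(Ld))$. The norm bound follows from (3.4) and Poincaré's inequality. Coincidence in $\mathcal D$ follows from (3.3) and Lemma 2.1.

Let $-p_0'$ attain its maximum over $z\ge-h$ at $z_0\ge0$. The maximum is at least $1$, so $\rho(\cdot,z_0)$ vanishes at a time $t_*\le0$. Since $\rho(t_*,z)\le C_L(z-z_0)^2$, the integral $\int|\partial_x\bar p|^2dx=\int|p_0'|^2\rho^{-1}dz$ over a neighborhood of $z_0$ tends to infinity. $\square$

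## 4. Bootstrap Argument

From now on $\tau>0$.

**Proposition 4.1.** *For large $L$, system (2.1) has a smooth solution $\Phi^{\rm b}$ on $[-1,0]\times\mathbb R^3$, supported in a fixed ball and with curl-free $G$, such that $\Phi^{\rm b}=\bar\Phi$ in $\mathcal D$ and $\|\Phi^{\rm b}(-1)\|_{H^2}\le C_\tau L^{-1/2}$.*

*Proof.* Solve $\mathcal P\Phi=F:=(xk_0^\sharp e_1,0)$ with zero data at $t=-2$. Then $G$ is curl-free, and $F=0$ for $t\ge-1$. By (3.2), (3.3) and Lemma 2.1, $\Phi=\hat\Phi$ in $\mathcal D$. Put
$$\Phi_{j\alpha}=\partial_x^j\partial_{t,y}^\alpha\Phi,\qquad Z_k\Phi=\sum_{j+|\alpha|=k}d^{j/2}|\Phi_{j\alpha}|,\qquad E=\|Z_4\Phi\|_{L^2}.$$
By (3.4), $\|Z_4F\|_{L^2}\le CL^{-1/2}$. Our bootstrap assumptions are that $E\le1$ and that $\Phi$ is small. In particular $d\le C$ on the support of $\Phi$.

*Lower norms.* For $j\ge0$ we have $\operatorname{div}\big(d^{j-1}(2x,y)\big)\ge2d^{j-1}$. Integration by parts gives the Hardy inequality
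$$\|d^{(j-1)/2}g\|_{L^2}\le C\|d^{(j+1)/2}\partial_xg\|_{L^2}+C\|d^{j/2}\partial_yg\|_{L^2}.$$
Thus $\|d^{-1/2}Z_k\Phi\|_{L^2}\le C\|Z_{k+1}\Phi\|_{L^2}$, and likewise for $F$. Applying the inequality also to $g=\partial_x^2\Phi$ with $j=1$, we obtain
$$\|\Phi\|_{H^2}+\sum_{k\le3}\|d^{-1/2}Z_k\Phi\|_{L^2}\le CE.\tag{4.1}$$

*Pointwise bounds.* We claim that
$$Z_k\Phi\le Cd^{1-k/2},\qquad k=0,1,2.\tag{4.2}$$
Cover the support by the sets $\{\kappa^2<x^2+|y|^4<16\kappa^2\}$, $\kappa=h,2h,4h,\dots$, together with $\{x^2+|y|^4<4h^2\}$, for which $\kappa=h$. On each set $d\sim\kappa$. In the variables $(x/\kappa,y/\sqrt\kappa)$, each becomes one of two fixed connected smooth domains $Q$. With $Q'=Q\cap\{x>3|y|^2\}$, the Sobolev and Poincaré inequalities give
$$\|g\|_{L^\infty(Q)}\le C\|\nabla^2g\|_{L^2(Q)}+C\|g\|_{L^\infty(Q')}.$$
Take $g=\kappa^{j-1+|\alpha|/2}\Phi_{j\alpha}$ with $j+|\alpha|=2$. By scaling, the first term is at most $CE$. The second is bounded because $\Phi=\hat\Phi$ on $Q'$ and $\hat\Phi/x$ is slow. This proves (4.2) for $k=2$. The cases $k=1$ and $k=0$ follow by integrating from $Q'$. In particular, $|\partial_t\Phi|+|\nabla\Phi|\le C$.

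*Energy.* Let $g=\Phi_{j\alpha}$ with $j+|\alpha|=4$, and differentiate $\int d^j\langle S(\Phi)g,g\rangle$ in time. The coefficients of $\mathcal P$ are affine, so $d^{j/2}$ times the commutator is at most
$$Cd^{-1/2}\big(Z_1\Phi\,Z_4\Phi+Z_2\Phi\,Z_3\Phi\big)\le C\big(Z_4\Phi+d^{-1/2}Z_3\Phi\big).$$
Its $L^2$ norm is at most $CE$.

For $j\ge1$ there is also the term in which the weight is differentiated. We have $|d_x|\le1$, $|d_y|\le2\sqrt d$ and $|\Phi|\le Cd$. By (2.3), and because $\ker B(0)=\mathbb Rr$,
$$d^{j-1}\big|\langle S(d_xB+d_aA^a)g,g\rangle\big|\le Cd^{j-1}|B(0)g|^2+Cd^j|g|^2.$$
To bound $B(0)g$, solve the equation for $B(0)\partial_x\Phi$ and apply $\partial_x^{j-1}\partial_{t,y}^\alpha$. With (4.2), this yields
$$d^{(j-1)/2}|B(0)g|\le C\big(Z_4\Phi+Z_3\Phi+d^{-1/2}Z_2\Phi+Z_3F\big).$$
The sum $\mathcal E\sim E^2$ of these energies therefore satisfies $\mathcal E'\le C\mathcal E+C/L$. Hence $E\le CL^{-1/2}$. For large $L$, this and (4.1) improve both bootstrap assumptions, and the solution continues to $t=0$. $\square$

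## 5. Shock Formation

Let $\tau$ be small and $L$ large, and let $\ell>0$ be a last small parameter. Put
$$\mu=\tau^{7/4},\qquad\vartheta=\mu\tau,\qquad\epsilon=\mu\ell,\qquad\delta=\mu\ell^2,\qquad s=\tau-t.$$
From here on, constants are independent of $\tau$, $L$ and $\ell$, and $o(1)$ refers to $\ell\to0$ with $\tau$ and $L$ fixed.

We look for a solution in a layer of thickness $\delta$, in the form
$$x=\delta X(t,\zeta,\xi),\qquad y=\ell\xi,\qquad\Phi=V:=R(\delta p)+\delta\epsilon q,\qquad q\in\operatorname{Ran}B(0).$$
By (3.1), $\bar\Phi$ corresponds to $(X,p,q)=(s\zeta,-\zeta,0)$. With subscripts $a$ now denoting $\xi$-derivatives, (2.1) reads
$$\delta X_\zeta\,DV+(B-\epsilon X_aA^a-\delta X_t)V_\zeta=0,\tag{5.1}$$
where $DV=\delta R'p_t+\delta\epsilon q_t+\epsilon A^aR'p_a+\epsilon^2A^aq_a$.

Let $\lambda$ be the largest eigenvalue of $B(V)-\epsilon X_aA^a(V)$, and let $l$ be an analytically chosen left eigenvector. Equation (5.1) follows from three conditions: $\delta X_t=\lambda$, $l\cdot DV=0$, and the projection of (5.1) onto $\operatorname{Ran}B(0)$ along $r$. For bounded arguments, (2.3) gives
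$$\lambda=\delta p+O(\epsilon^2),\qquad l\cdot A^aR'=O(\epsilon),\qquad(B-\epsilon X_aA^a-\lambda)R'=-\epsilon X_aA^a(0)r+O(\epsilon\ell).$$
Divide the three conditions by $\delta$, $\delta$ and $\delta\epsilon$, respectively. Since $\epsilon^2=\mu\delta$ and $B(0)$ is invertible on its range, they become
$$X_t=p+\mu K_1,\qquad p_t=\mu K_2,\qquad q_\zeta=b^a(X_ap_\zeta-X_\zeta p_a)+\ell(K_3p_\zeta+K_4X_\zeta).\tag{5.2}$$
The $b^a$ are constant vectors, and the $K_i$ are functions of $\mathbf u=(p,q,X_\xi,p_\xi,q_\xi,q_t)$. On any fixed polydisc they are holomorphic and uniformly bounded for small $\ell$. They vanish when $\mathbf u=(p,0,\dots,0)$.

The pulse is built from
$$f(\zeta)=\zeta\exp\big(1-(1-\zeta^2)^{-2}\big)\,\mathbf 1_{|\zeta|<1},\qquad\Gamma(\xi)=e^{-|\xi|^4}.$$
The function $f$ is odd and of Gevrey class $3/2$, and $f'\Gamma\le1$ with equality only at the origin. We write $\mathcal O(\kappa)$ for a function each of whose $(\zeta,\xi)$-derivatives is bounded by $C\kappa e^{-|\xi|}$, uniformly in $t$.

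**Lemma 5.1.** *For small $\tau$ and $\ell\le\mu$, system (5.2) has a smooth solution on $[-1,0]\times[-2,7]\times\mathbb R^2$. It is analytic in $t$, equals $(s\zeta,-\zeta,0)$ for $\zeta\le-1$, and satisfies*
$$X=s\zeta-\tau f\Gamma+t\,\mathcal O(\vartheta),\qquad p=-\zeta+t\,\mathcal O(\vartheta),\qquad q=\tau b^a\Gamma_a\int_{-1}^\zeta f+\mathcal O(\vartheta).\tag{5.3}$$

*Proof.* Let $\varphi(\kappa)=\sum_{n\ge0}(n+1)^{-2}(\kappa/20)^n$. Coefficient by coefficient, $\varphi^2\le C\varphi$ and $\varphi\le C\varphi'$. For a power series $u$ in $t$ with smooth coefficients, set
$$[u]_\xi=\sup_{j,\alpha,\zeta}\frac{|\partial_\zeta^j\partial_{t,\xi}^\alpha u(0,\zeta,\xi)|}{j!\,\varphi^{(j+|\alpha|)}(\zeta+2)},\qquad\|u\|_*=\sup_\xi e^{|\xi|}[u]_\xi.$$
We work in the Banach space of series that vanish for $\zeta\le-1$ and have $\|u\|_*<\infty$. Such a series converges for $|t|\le1$, and it and its $t$-derivatives are $\mathcal O(\|u\|_*)$. The Gevrey bounds for $f$ and Cauchy's estimates for $\Gamma$ give $\|f'\Gamma\|_*\le C$.

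Let $I=\int_{-2}^\zeta$ and $J=\int_0^t$, and let $\partial$ be a derivative in $t$ or $\xi$. Then
$$[uu']_\xi+[J(u\,\partial u')]_\xi\le C[u]_\xi[u']_\xi,\qquad[Iu]_\xi+[\partial Iu]_\xi+[Ju]_\xi\le C[u]_\xi.\tag{5.4}$$
Indeed, products are handled by Leibniz's rule together with $\varphi^2\le C\varphi$ and its derivative $2\varphi\varphi'\le C\varphi'$. The operator $\partial$ raises the order of the majorant by one, while $I$ and $J$ lower it by one.

Take as unknown $w=(X_\zeta-s,\ p_\zeta+1,\ q_\zeta)$, so that $(X,p,q)=(s\zeta,-\zeta,0)+Iw$. By (5.4), $[\mathbf u]_\xi\le C$ when $\|w\|_*\le1$. Up to sign, the entries of $\partial_\zeta\mathbf u$ are made of $1$, $w$ and $\partial w$. Define in turn
$$w_2^+=\mu J\partial_\zeta K_2,\qquad w_1^+=-\tau f'\Gamma+Jw_2^++\mu J\partial_\zeta K_1.$$
Let $w_3^+$ be the right side of the last equation in (5.2), with its first term computed from $w_1^+$ and $w_2^+$.

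By (5.4), the map $w\mapsto w^+$ has Lipschitz constant $C(\mu+\ell)$ on the unit ball. It sends $0$ to an element of norm at most $C\tau$. So it has a fixed point with $\|w\|_*\le C\tau$. The first two equations of (5.2) hold at $\zeta=-2$ and hold after applying $\partial_\zeta$, hence everywhere.

Finally, $\|w_2\|_*+\|w_1+\tau f'\Gamma\|_*\le C\mu\tau$, and both functions vanish at $t=0$. This gives the formulas for $X$ and $p$. Inserting them in (5.2) gives the formula for $q$. $\square$

The inverse foliation density of this solution is
$$X_\zeta=\tau(1-f'\Gamma)+|t|\,(1+O(\vartheta)).\tag{5.5}$$
It vanishes only at $(t,\zeta,\xi)=0$. Thus $V$ is a continuous function of $(t,x,y)$, smooth except at the origin, and it solves (2.1) for $t<0$. Put
$$\bar\zeta=\beta z/\delta,\qquad\psi=\bar\zeta+\sqrt{1+\delta^{-1/3}|y|^2}-1,\qquad\Xi=V-\bar\Phi.$$
In the layer, $\bar\zeta=x/(\delta s)$. Extended by zero where $\bar\zeta\le-1$, the pulse $\Xi$ is defined on all of $\{\psi\le6\}$.

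**Lemma 5.2.** *For small $\ell$ the following hold, where $\mathcal O$ now refers to derivatives in $(\bar\zeta,\xi)$.*

*(a) At $t=-1$, $\Xi=\delta\,\mathcal O(\tau)$.*

*(b) On $\{2\le\psi\le6\}$, $\Xi=\delta\,\mathcal O(\vartheta)R'(\bar p)+\delta\epsilon\,\mathcal O(\vartheta)$, with the first factor $\mathcal O(\vartheta)$ a scalar.*

*(c) At $t=0$, $\Xi=(v_\Xi,\nabla u)$ for some $u$ that vanishes where $\bar\zeta\le-1$. On $\{2\le\psi\le6\}$ at this time, $\Xi=\delta\,\mathcal O(\epsilon)$ and $u=\delta^2\mathcal O(\epsilon)$.*

*Proof.* By (5.3),
$$\Xi=R(\delta p)-R(-\delta\bar\zeta)+\delta\epsilon q,$$
and both $\bar\zeta-\zeta$ and $p+\bar\zeta$ have the form $s^{-1}\big(-\tau f\Gamma+t\,\mathcal O(\vartheta)\big)$. At $t=-1$ this is $\mathcal O(\tau)$, which proves (a).

Where $\psi\ge2$ there are two cases. Either $\bar\zeta\ge3/2$; then $\zeta\ge1$, so $f$ and $\int_{-1}^\zeta f$ vanish. Or $|\xi|\ge\delta^{1/6}/\ell=\mu^{1/6}\ell^{-2/3}$; then $\Gamma=\mathcal O(\epsilon\vartheta)$. In both cases $\bar\zeta-\zeta$, $p+\bar\zeta$ and $q$ are $\mathcal O(\vartheta)$. Taylor's formula gives (b), and also the bound for $\Xi$ in (c).

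The $G$-part of $V$ is curl-free for $t\le-1/2$. Indeed, the line $Y=\text{const}$ through such a point enters $\{\zeta\le-1\}$ within time $O(\delta)$. Since $X_\zeta\operatorname{curl}G$ is analytic in $t$ at fixed $(\zeta,\xi)$, it vanishes for all $t<0$. So at $t=0$ we may take for $u$ the $x$-primitive of the first column of the $G$-part of $\Xi$.

In the second case above, the bound for $u$ follows from the bound for $\Xi$. In the first case,
$$\int_{-\infty}^x\Xi\,dx'=\delta\int_{-1}^\zeta\big(-\tau f'\Gamma\,R(-\delta\zeta')+\delta\epsilon qX_\zeta\big)d\zeta'=\delta^2\mathcal O(\epsilon),$$
because $\int\zeta f'=-\int f=0$. $\square$

## 6. Estimates Ahead of the Shock

It remains to continue the pulse beyond the layer. Although $|\partial_x\bar p|$ reaches $1/\tau$, the background is a rarefaction in backward time, and this makes the estimate uniform in $\tau$.

**Proposition 6.1.** *For small $\tau$, large $L$ and then small $\ell$, there is a compactly supported $\Phi^{\rm s}$ on $[-1,0]\times\mathbb R^3$ with the following properties. It equals $\Xi$ near the origin, is smooth elsewhere, and vanishes outside $\mathcal D$. For $t<0$, the sum $\bar\Phi+\Phi^{\rm s}$ solves (2.1) with curl-free $G$. Moreover, $\|\Phi^{\rm s}(-1)\|_{H^2}\le C\tau^{1/8}$.*

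*Proof.* Take cutoffs $\theta_1(\psi)$, rising from $0$ to $1$ on $[2,3]$, and $\theta_2(\psi)$, falling from $1$ to $0$ on $[5,6]$. The function $F=\mathcal P(\bar\Phi+\theta_1\Xi)$ is smooth and supported in $\{2\le\psi\le3\}$, and we extend it by zero. We solve backward in time
$$\mathcal P\Phi=F,\qquad\Phi=\bar\Phi+\Psi,\qquad\Psi(0)=\theta_1\big(\theta_2v_\Xi,\ \nabla(\theta_2u)\big).$$

Let $\|\Psi\|$ denote the $H^3$ norm of $\Psi/\delta$ in the variables $(x/\delta,\xi)$. Then
$$\delta^{-1}|\Psi|+|\nabla\Psi|\le C\|\Psi\|,\qquad\|\Psi\|_{H^2(\mathbb R^3)}\le C\mu^{-1/2}\|\Psi\|.\tag{6.1}$$
A function $\delta\,\mathcal O(\kappa)$ supported in $\{|\bar\zeta|\le7\}$ has norm at most $C\kappa s^{-5/2}$. By Lemma 5.2(c), $\|\Psi(0)\|=o(1)$. Our bootstrap assumption is $\|\Psi\|\le\tau$.

*The source.* Bars denote evaluation at $\bar\Phi$. Since $\psi_t+\bar p\psi_x=0$,
$$F=\theta_1'\psi_x(\bar B-\bar p)\Xi+\theta_1'\,\partial_{y^a}\psi\,\bar A^a\Xi+\text{terms quadratic in }\Xi.$$
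On the support of $F$ we have $\psi_x=1/(\delta s)$ and $|\partial_y\psi|\le\ell\delta^{-1/3}|\xi|=o(1)|\xi|$. Also $(\bar B-\bar p)R'(\bar p)=0$. Lemma 5.2(b) therefore gives
$$F=(\bar B-\bar p)F_1+F_2,\qquad\|F_1\|\le C\epsilon\delta^{-1}\vartheta s^{-7/2},\qquad\|F_2\|\le C\vartheta^2s^{-7/2}+o(1).\tag{6.2}$$
Note that $\delta\|F_1\|=o(1)$.

*Energy.* Let $g=\delta^{-1}(\delta\partial_x)^j(\ell\partial_y)^\alpha\Psi$ with $j+|\alpha|\le3$, and let $g_1$ be the same expression in $F_1$. All integrals are taken in the scaled variables. Write $B(\Phi)=B(0)+B'\Phi$, and let a dot denote $d/dp$ along $R(p)$. Then
$$\partial_tg+B(\Phi)\partial_xg+A^a(\Phi)\partial_{y^a}g+\bar p_x\big(j\dot Bg+(B'g)R'\big)=(\bar B-\bar p)g_1+\mathcal R,$$
with $\|\mathcal R\|_{L^2}\le C\|\Psi\|^2+\|F_2\|+o(1)$. Here the nonlinear commutators are bounded by the usual $H^3$ estimate. Every other term with a derivative of $\bar\Phi$ carries a spare factor $\delta$ or $\delta/\ell$.

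We use the weight $M=\exp(K\bar p-\arctan\bar\zeta)\sim1$, which satisfies $M_t+\bar pM_x=0$. By (6.1) and the bootstrap assumption, $|M_x||\Psi|+|\partial_t\Psi|+|\nabla\Psi|\le C$. With $P(g)=\langle\bar S(\bar B-\bar p)g,g\rangle$, it follows that
$$\frac d{dt}\int M\langle Sg,g\rangle=\int M\Big\{\bar p_x\big[Q_j(g)+KP(g)\big]-\frac{\bar\zeta_x\,P(g)}{1+\bar\zeta^2}+2\big\langle Sg,(\bar B-\bar p)g_1+\mathcal R\big\rangle+O(|g|^2)\Big\},$$
where
$$Q_j(g)=\big\langle\dot S(\bar B-\bar p)g+(1-2j)\bar S\dot Bg-2\bar S(B'g)R',\ g\big\rangle.$$

Differentiating $(B-p)R'=0$ along $R(p)$ gives $\langle\bar S\dot BR',R'\rangle=\langle\bar SR',R'\rangle$. Since $B'R'=\dot B$, we find
$$Q_j(R')=-(2j+1)\langle\bar SR',R'\rangle<0.$$
By (2.2), the square bracket is thus nonpositive for a large constant $K$. As $\bar p_x\le1$, the first term in braces is at least $-C|g|^2$.

The second term is nonnegative. On the support of $F_1$ it is at least $c(\delta s)^{-1}|(\bar B-\bar p)g|^2$. Because $\bar S(\bar B-\bar p)$ is symmetric, this absorbs the term with $g_1$, at the cost of $C\delta s\|F_1\|^2+o(1)$. By (6.2), the total energy $\mathcal E\sim\|\Psi\|^2$ satisfies
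$$-\mathcal E'\le C\mathcal E+C\mu\vartheta^2s^{-6}+C\vartheta^4s^{-7}+o(1).$$
Integrating backward from $t=0$ gives
$$\|\Psi\|^2\le C\mu\vartheta^2\tau^{-5}+C\vartheta^4\tau^{-6}+o(1)\le C\tau^{9/4}+o(1).$$
This improves the bootstrap assumption, so $\Psi$ is smooth on $[-1,0]$.

*Gluing.* Apply Lemma 2.1 backward, with $\Phi_1=\bar\Phi+\theta_1\Xi$ and the function $\psi-5-t$. Since $|\partial_y\psi|\le\delta^{-1/6}$ and $1/(C\delta)\le\psi_x\le C/(\delta\tau)$, the left side of (2.4) is at most
$$-1+C\vartheta/\tau+C\delta^{2/3}<0.$$
Hence $\Psi=\theta_1\Xi$ on $\{\psi<4\}$. We may therefore define $\Phi^{\rm s}=\Xi$ on $\{\psi<4\}$ and $\Phi^{\rm s}=\Psi$ on $\{\psi>3\}$. The source vanishes on the latter set, so $\bar\Phi+\Phi^{\rm s}$ solves (2.1). Its $G$-part is a gradient at $t=0$, hence at all times.

The set $\{\bar\zeta\ge-1,\ \psi\le6\}$ supports $\Xi$, $F$ and $\Psi(0)$. It shrinks to the ray as $\ell\to0$, so it lies in $\mathcal D$. By (3.3) and Lemma 2.1, applied backward, $\Phi^{\rm s}$ vanishes outside $\mathcal D$. Finally, Lemma 5.2(a) and (6.1) give $\|\Phi^{\rm s}(-1)\|_{H^2}\le C\mu^{-1/2}\tau=C\tau^{1/8}$. $\square$

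## 7. Ill-posedness Mechanism

*Proof of Theorem 1.1.* Set $\Phi=\Phi^{\rm b}+\Phi^{\rm s}$. It equals $\bar\Phi+\Phi^{\rm s}$ in $\mathcal D$ and $\Phi^{\rm b}$ outside. So it is a small smooth solution of (2.1) for $-1\le t<0$, supported in a fixed ball, with curl-free $G$. It is continuous up to $t=0$, and smooth there except at the origin. The corresponding displacement satisfies
$$\|U(-1)\|_{H^3}+\|\partial_tU(-1)\|_{H^2}\le C\tau^{1/8}+C_\tau L^{-1/2}.$$
We choose $\tau$, then $L$, then $\ell$, so that this is at most $\eta$.

At $t=0$ and near the origin, (5.5) gives $X_\zeta\le C(\zeta^2+|\xi|^4)$. The $\zeta$-derivative of the component $G^1_1$ of $V$ is $-\delta\phi'(0)+O(\delta\epsilon)$, which is nonzero. Let $\Omega$ be a neighborhood of the origin. For some $c>0$ and some neighborhood $\Omega'$ of $(\zeta,\xi)=0$,
$$\int_\Omega|\partial_x^2U^1(0)|^2\,dx\,dy\ \ge\ c\int_{\Omega'}\frac{d\zeta\,d\xi}{\zeta^2+|\xi|^4}=+\infty.$$
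The integral diverges because integration in $\zeta$ leaves a multiple of $|\xi|^{-2}$, and $\xi\in\mathbb R^2$. Thus the $H^2$ norm is infinite precisely because the inverse foliation density vanishes. By uniqueness, any smooth solution with the same data equals $U$ for $t<0$, so none extends past $t=0$.

Finally, return to the coordinates $Y$ and put $U_\eta(Y,t)=\eta\,U(Y/\eta,\ t/\eta-1)$. This again solves (1.1), and its lifespan is exactly $\eta$. The rescaling multiplies the norm of the data by at most $\eta^{-1/2}$ and preserves the $H^2$ blow-up. $\square$

## References

1. R. Agemi, *Global existence of nonlinear elastic waves*, Invent. Math. 142 (2000).
2. S. Alinhac, *Existence d'ondes de raréfaction pour des systèmes quasi-linéaires hyperboliques multidimensionnels*, Comm. Partial Differential Equations 14 (1989).
3. S. Alinhac, *Explosion géométrique pour des systèmes quasi-linéaires*, Amer. J. Math. 117 (1995).
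4. S. Alinhac, *The null condition for quasilinear wave equations in two space dimensions I*, Invent. Math. 145 (2001).
5. D. Alterman, J. Rauch, *Diffractive nonlinear geometric optics for short pulses*, SIAM J. Math. Anal. 34 (2003).
6. X. An, H. Chen, S. Yin, *Low regularity ill-posedness for elastic waves driven by shock formation*, arXiv:2003.03195 (2020).
7. X. An, H. Chen, S. Yin, *Low regularity ill-posedness and shock formation for 3D ideal compressible MHD*, arXiv:2110.10647.
8. D. Christodoulou, D. R. Perez, *On the formation of shocks of electromagnetic plane waves in non-linear crystals*, J. Math. Phys. 57 (2016).
9. R. Granowski, *Asymptotically stable ill-posedness of geometric quasilinear wave equations*, thesis (2018).
10. O. Guès, *Problème mixte hyperbolique quasi-linéaire caractéristique*, Comm. Partial Differential Equations 15 (1990).
11. F. John, *Formation of singularities in one-dimensional nonlinear wave propagation*, Comm. Pure Appl. Math. 27 (1974).
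12. F. John, *Formation of singularities in elastic waves*, Lecture Notes in Phys. 195, Springer (1984).
13. S. Klainerman, A. Majda, *Singular limits of quasilinear hyperbolic systems with large parameters and the incompressible limit of compressible fluids*, Comm. Pure Appl. Math. 34 (1981).
14. P. D. Lax, *Hyperbolic systems of conservation laws II*, Comm. Pure Appl. Math. 10 (1957).
15. H. Lindblad, *Counterexamples to local existence for quasilinear wave equations*, Math. Res. Lett. 5 (1998).
16. A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables*, Springer (1984).
17. J. Moser, *A sharp form of an inequality by N. Trudinger*, Indiana Univ. Math. J. 20 (1971).
18. G. Ohlmann, *On the stability of the ill-posedness of a quasi-linear wave equation in two dimensions with initial data in $H^{7/4}(\ln H^{-\beta})$*, arXiv:2407.08409.
19. T. C. Sideris, *The null condition and global existence of nonlinear elastic waves*, Invent. Math. 123 (1996).
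20. H. F. Smith, D. Tataru, *Sharp local well-posedness results for the nonlinear wave equation*, Ann. of Math. 162 (2005).
21. J. Speck, G. Holzegel, J. Luk, W. Wong, *Stable shock formation for nearly simple outgoing plane symmetric waves*, Ann. PDE 2 (2016).
22. C. Wagschal, *Le problème de Goursat non linéaire*, J. Math. Pures Appl. 58 (1979).
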